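# Separation in modulus and the area theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klén and Martin proved that a homeomorphism of finite distortion between Jordan domains, whose distortion is at most $K_0$ off a set which is $Q$-separated in modulus, has the boundary values of a quasiconformal mapping with an explicit distortion bound. We give a short proof. Once an exterior disk is sewn onto a separating ring, the area theorem and a power series formula provide the required extension. The bound improves to $(1+2/Q)^2K_0$. The corresponding results for germs of quasisymmetric mappings and for Riemann surfaces follow from the same construction.

## 1. Introduction

A homeomorphism of finite distortion can behave badly at the boundary of its domain. Klén and Martin [KM] showed that this does not happen when the large distortion is enclosed by disjoint rings of definite modulus, even if these rings accumulate at every boundary point.

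Their proof rests on a Möbius invariant called roundness. They relate it to boundary derivatives by comparing hyperbolic metrics, estimate it with extremal rings, and turn it into a distortion bound by radial extension. We replace all of these steps by the area theorem and the Cauchy–Schwarz inequality. The device which makes the area theorem available is the sewing of an exterior disk onto the ring.

Two ideas are retained from [KM]: the mapping is altered one ring at a time, and a thin ring is thickened by a radial stretch before the Beltrami equation is solved. Sewing is a standard device, and the formula in Lemma 1 is due to Krzyż [Kr]; see also [FKZ]. Earlier results on filling in a mapping of a ring appear in [LV, §II.8], [Mo, Theorem 2.7] and [Cr, §2], and Crane also applies his to countably many rings at once. These do not give the explicit bounds considered here. No result from any of these papers is assumed, apart from the textbook facts in §3.1.

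## 2. Rings and germs

We write $\mathbb A(r,R)=\{r<|z|<R\}$ and $\mathbb D(0,R)=\{|z|<R\}$. The unit disk and circle are $\mathbb D$ and $\mathbb S$, and $|X|$ is the area of a set $X$.

A *ring* is a domain $A\subset\mathbb C$ whose complement in $\hat{\mathbb C}$ has two components. Its *hole* $D$ is the component not containing $\infty$, so that $U=A\cup D$ is simply connected. Every ring is conformally equivalent to some $\mathbb A(r,R)$, and $\operatorname{mod}(A)=\log (R/r)$.

A *parametrisation* of $A$ is a homeomorphism $g:\mathbb A(r,R)\to A$ which matches the inner ends. Thus the Jordan curve $g(\{|z|=t\})$ has interior $D\cup g(\mathbb A(r,t))$. Conformal parametrisations exist, since an inversion exchanges the ends of an annulus. If $f:U\to\mathbb C$ is continuous and injective, then $f(A)$ is a ring with hole $f(D)$, parametrised by $f\circ g$.

When $U=\mathbb D$, a $K$-quasiconformal parametrisation $g:\mathbb A(e^{-Q},1)\to A$ induces a homeomorphism of $\mathbb S$. In the language of [KM], the inverse $g^{-1}$ determines a *germ* of a quasisymmetric mapping, and $Q$ is the invariant $m_{\mathfrak g}$ of that germ.

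## 3. Two problems

**Problem 1.** *Given a quasiconformal parametrisation of a ring, fill in the hole, keeping the mapping near the outer boundary and controlling the distortion.*

Following [KM], a subset $E$ of a domain $\Omega$ is *$Q$-separated in modulus* if there are countably many disjoint rings $A_i\subset\Omega$, with holes $D_i\subset\Omega$, such that $\operatorname{mod}(A_i)\ge Q>0$ and $E\subset\bigcup_i D_i$.

**Problem 2.** *A homeomorphism of finite distortion between Jordan domains has distortion at most $K_0$ off such a set. Show that it has boundary values, and extend them quasiconformally with an explicit bound.*

The main theorem of [KM], Theorem 7 in the arXiv numbering, solves Problem 2 with the bound
$$
\Big(1+\frac{4\beta_0}{Q}\Big)\Big(1+\frac{4\beta_0K_0}{Q}\Big)K_0,\qquad \beta_0=2.4984\ldots \tag{1}
$$
Theorem 2 below gives $(1+2/Q)^2K_0$, which is smaller for every $Q$ and $K_0$.

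### 3.1 Distortion and the classical tools

A homeomorphism $f\in W^{1,1}_{loc}$ has *finite distortion* if $|Df|^2\le K(z)J(z,f)$ almost everywhere, with $K(z)$ finite. Its Beltrami coefficient is $\mu_f=f_{\bar z}/f_z$, taken to be $0$ where $Df=0$. The condition $|\mu_f|\le k<1$ is equivalent to the distortion inequality with the constant $K=(1+k)/(1-k)$. Such a homeomorphism always satisfies $\int_X J(z,f)\le |f(X)|$ for open $X$. Hence, if the inequality holds almost everywhere with a constant $K$, then $f$ lies in $W^{1,2}_{loc}$ and is $K$-quasiconformal.

We use the following standard results. See [AIM, LV] for (a) and (b), [Fo, §27] for (c), and [Du, Theorem 2.1] for (d).

**(a)** Distortion bounds are preserved by taking inverses and multiply under composition. A $K$-quasiconformal mapping changes the modulus of a ring by a factor of at most $K$. A quasiconformal mapping between Jordan domains extends to a homeomorphism of the closures. When both domains are $\mathbb D$, the boundary values are quasisymmetric.

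**(b)** *The measurable Riemann mapping theorem.* Every measurable $\mu$ with $\|\mu\|_\infty<1$ is the Beltrami coefficient of a quasiconformal mapping of $\mathbb C$. Two quasiconformal mappings of a domain with the same coefficient differ by postcomposition with a conformal mapping.

**(c)** *Uniformisation.* A simply connected Riemann surface is conformally equivalent to $\hat{\mathbb C}$ if it is compact, and to $\mathbb C$ or $\mathbb D$ otherwise.

**(d)** *The area theorem.* If $z+\sum_{n\ge0}b_nz^{-n}$ is univalent in $|z|>1$, then $\sum_{n\ge1} n|b_n|^2\le1$.

## 4. Quasiconformal extension

### 4.1 The exterior of a disk

**Lemma 1.** *Let $\psi(z)=z+\sum_{n\ge0}b_nz^{-n}$ be univalent in $|z|>\rho>0$, where $2\rho^2<1$. Then there is a $(1-2\rho^2)^{-1}$-quasiconformal mapping $\Psi$ of $\mathbb C$ onto itself with $\Psi=\psi$ on $|z|\ge1$.*

**Proof.** The area theorem, applied to $\psi(\rho z)/\rho$, gives $\sum_{n\geq1} n|b_n|^2\rho^{-2n-2}\le1$. By the Cauchy–Schwarz inequality,
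$$
\sum_{n\ge1}n|b_n|\le\Big(\sum_{n\ge1}n\rho^{2n+2}\Big)^{1/2}=\frac{\rho^2}{1-\rho^2}=:\kappa<1 .
$$
Put $\Psi=\psi$ on $|z|\ge1$ and
$$
\Psi(z)=z+\sum_{n\ge0}b_n\bar z^{\,n},\qquad |z|\le1 .
$$
The two definitions agree on $\mathbb S$. On either side of $\mathbb S$ the differential of $\Psi(z)-z$ has norm at most $\kappa$. So $\Psi(z)-z$ is a contraction, and $\Psi$ is a bilipschitz homeomorphism of $\mathbb C$. It is conformal for $|z|>1$, while $\Psi_z=1$ and $|\Psi_{\bar z}|\le\kappa$ in $\mathbb D$. Its distortion is therefore at most $(1+\kappa)/(1-\kappa)=(1-2\rho^2)^{-1}$. $\square$

### 4.2 Sewing

We can now solve Problem 1.

**Theorem 1.** *Let $m>0$ and $1<R<\infty$. Let $g:\mathbb A(e^{-m},R)\to A$ be a $K$-quasiconformal parametrisation of a ring with hole $D$, and put $U=A\cup D$. Then there is a homeomorphism $G:\mathbb D(0,R)\to U$ which equals $g$ on $1\le|z|<R$ and is $\big(1+\frac{3}{2m}\big)K$-quasiconformal.*

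**Proof.** Set $\alpha=1+1/m$ and $\rho=e^{-m-1}$. Define the $\alpha$-quasiconformal stretch
$$
s(z)=z|z|^{1/m}\quad(|z|\le1),\qquad s(z)=z\quad(|z|\ge1).
$$
Then $p=s\circ g^{-1}:A\to\mathbb A(\rho,R)$ is $\alpha K$-quasiconformal. By (b) there is an $\alpha K$-quasiconformal mapping $h$ of $\mathbb C$ with $\mu_h=\mu_p$ on $A$ and $\mu_h=0$ elsewhere, and $p\circ h^{-1}$ is conformal on $h(A)$.

Sew $U$ to $\Delta=\{|z|>\rho\}\cup\{\infty\}$ by identifying each $w\in A$ with $p(w)$. The resulting space $X$ is a topological sphere. Indeed, it consists of the closed Jordan domain bounded by $g(\mathbb S)$ and the closed disk $\{|z|\ge1\}\cup\{\infty\}$, joined along their boundaries. Since $p\circ h^{-1}$ is conformal, the charts $h$ on $U$ and $1/z$ on $\Delta$ make $X$ a Riemann surface.

By (c) there is a conformal mapping of $X$ onto $\hat{\mathbb C}$. Let $H$ and $\psi$ be its restrictions to $U$ and $\Delta$, normalised by a Möbius transformation so that $\psi(z)=z+O(1)$ at $\infty$. Then $H$ is $\alpha K$-quasiconformal, being $h$ followed by a conformal mapping. Also $H=\psi\circ p$ on $A$, that is, $H\circ g=\psi\circ s$.

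As $2\rho^2<2e^{-2}<1$, Lemma 1 applies to $\psi$ and provides $\Psi$. Since $X\setminus U=\{|z|\ge R\}\cup\{\infty\}$, we have
$$
H(U)=\mathbb C\setminus\psi(\{|z|\ge R\})=\Psi(\mathbb D(0,R)).
$$
Hence $G=H^{-1}\circ\Psi$ maps $\mathbb D(0,R)$ homeomorphically onto $U$. On $1\le|z|<R$ we have $H\circ g=\psi=\Psi$, so $G=g$ there.

Finally $e^{2m+2}\ge e^2(1+2m)>4m+6$, so $2\rho^2<1/(2m+3)$. The distortion of $G$ is thus at most
$$
\frac{\alpha K}{1-2\rho^2}\le\frac{m+1}{m}\cdot\frac{2m+3}{2m+2}\,K=\Big(1+\frac{3}{2m}\Big)K. \qquad\square
$$

For an annulus of modulus $Q$ we always take
$$
m=\tfrac34Q,\qquad R=e^{Q/4},\qquad\text{so that}\quad 1+\frac3{2m}=1+\frac2Q. \tag{2}
$$
Rescaling $\mathbb A(e^{-Q},1)$ by the factor $R$ gives the result for germs.

**Corollary 1.** *Let $g:\mathbb A(e^{-Q},1)\to A$ be a $K$-quasiconformal parametrisation of a ring with $A\cup D=\mathbb D$. Then the boundary values of $g$ on $\mathbb S$, and those of $g^{-1}$, have $(1+2/Q)K$-quasiconformal extensions to $\mathbb D$.*

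This contains the bound in [KM, Theorem 3], where the factor is $4\beta_0/Q$ for $Q\le2\beta_0$ and $1+2\beta_0/Q$ for $Q\geq 2\beta_0$.

## 5. Separation in modulus

We need one lemma to treat a single ring and another to control infinitely many.

**Lemma 2.** *Let $A$ be a ring of finite modulus $Q$ with hole $D$, and put $U=A\cup D$. Let $f:U\to\mathbb C$ be continuous and injective, and $K_0$-quasiconformal on $A$. Then there are*

- *a closed Jordan domain $B$ with $D\subset B\subset U$ and $\operatorname{mod}(U\setminus B)=Q/4$, and*
- *a $(1+2/Q)^2K_0$-quasiconformal homeomorphism $F:U\to f(U)$ with $F=f$ on $U\setminus B$.*

**Proof.** With $m$ and $R$ as in (2), let $\varphi:\mathbb A(e^{-m},R)\to A$ be a conformal parametrisation. Apply Theorem 1 to $\varphi$ and to $f\circ\varphi$, obtaining $G_1:\mathbb D(0,R)\to U$ and $G_2:\mathbb D(0,R)\to f(U)$. Take $F=G_2\circ G_1^{-1}$ and $B=U\setminus\varphi(\mathbb A(1,R))$. $\square$

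The second lemma is the usual length–area estimate.

**Lemma 3.** *A ring $A$ of finite modulus with hole $D$ satisfies $\operatorname{mod}(A)\,(\operatorname{diam}D)^2\le\frac\pi2|A|$.*

**Proof.** Let $\varphi:\mathbb A(r,R)\to A$ be a conformal parametrisation. The image of $|z|=t$ surrounds $D$, so its length is at least $2\operatorname{diam}D$. The Cauchy–Schwarz inequality gives
$$
4(\operatorname{diam}D)^2\le2\pi t^2\int_0^{2\pi}|\varphi'(te^{i\theta})|^2\,d\theta .
$$
Divide by $t$ and integrate over $r<t<R$. $\square$

We come to the main theorem. Jordan domains are taken to be bounded. One whose boundary passes through $\infty$ can be made bounded by a Möbius transformation, which changes neither the hypotheses nor the conclusion.

**Theorem 2.** *Let $f:\Omega\to\Omega'$ be a homeomorphism of finite distortion between Jordan domains. Suppose that $E\subset\Omega$ is $Q$-separated in modulus and that $|\mu_f|\le k<1$ almost everywhere in $\Omega\setminus E$. Then $f$ extends to a homeomorphism $\overline\Omega\to\overline{\Omega'}$, and $f|\partial\Omega$ has a $K$-quasiconformal extension $F:\overline\Omega\to\overline{\Omega'}$ with*
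$$
K=\Big(1+\frac2Q\Big)^2K_0,\qquad K_0=\frac{1+k}{1-k}.
$$
*In particular the bound (1) holds, and $f|\mathbb S$ is quasisymmetric when $\Omega=\Omega'=\mathbb D$.*

**Proof.** Let $A_i$ be the separating rings, $D_i$ their holes, and $U_i=A_i\cup D_i$. By enlarging the holes we may assume that $\operatorname{mod}(A_i)=Q$.

*Removing nested rings.* Each of two disjoint rings lies in one complementary component of the other. So for $i\ne j$ either $U_i\subset D_j$, or $U_j\subset D_i$, or $U_i\cap U_j=\emptyset$. Lemma 3 gives $\sum_j(\operatorname{diam}D_j)^2\le\pi|\Omega|/(2Q)$. Each $U_i$ therefore lies in only finitely many $D_j$, and so lies in a maximal $U_j$.

Keep only the maximal ones. These are disjoint and their holes still cover $E$. Hence each remaining $A_i$ misses $E$, and $f$ is $K_0$-quasiconformal on it.

*Construction of $F$.* Lemma 2 gives compact sets $B_i\subset U_i$ and $K$-quasiconformal homeomorphisms $F_i:U_i\to f(U_i)$ equal to $f$ off $B_i$. In particular $F_i(B_i)=f(B_i)$. Define
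$$
u_i=F_i-f\ \text{ on }U_i,\qquad u_i=0\ \text{ on }\mathbb C\setminus U_i .
$$
Then $u_i$ is continuous, belongs to $W^{1,1}$, is supported in $B_i$, and satisfies $|u_i|\le\operatorname{diam}f(B_i)$.

The rings $f(U_i\setminus B_i)$ are disjoint subsets of $\Omega'$, with holes $f(B_i)$ and moduli at least $Q/(4K_0)$. By Lemma 3, $\sum_i(\operatorname{diam}f(B_i))^2<\infty$. As the supports are disjoint, $u=\sum_iu_i$ converges uniformly. So $u$ is continuous on $\mathbb C$ and vanishes on $\partial\Omega$.

Put $F=f+u$ in $\Omega$. This mapping equals $F_i$ on $U_i$ and $f$ elsewhere. It is a continuous bijection $\Omega\to\Omega'$, and so a homeomorphism by invariance of domain.

*Quasiconformality.* The distortion inequality and the Cauchy–Schwarz inequality give $\int_{U_i}|DF_i|\le(K|U_i||f(U_i)|)^{1/2}$. Consequently, for each compact $L\subset\Omega$,
$$
\sum_i\int_L|Du_i|\le\int_L|Df|+\big(K\,|\Omega|\,|\Omega'|\big)^{1/2}<\infty .
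$$
Thus $F\in W^{1,1}_{loc}(\Omega)$ and $DF=Df+\sum_iDu_i$. Almost everywhere, then, $DF=DF_i$ on $U_i$, and $DF=Df$ on $\Omega\setminus\bigcup_iU_i\subset\Omega\setminus E$. In both cases $|DF|^2\le KJ(z,F)$, so $F$ is $K$-quasiconformal.

*Boundary values.* By (a), $F$ extends to a homeomorphism $\overline\Omega\to\overline{\Omega'}$. Then $F-u$ is a continuous extension of $f$ which equals $F$ on $\partial\Omega$. It is a bijection between the compact sets $\overline\Omega$ and $\overline{\Omega'}$, hence a homeomorphism. $\square$

## 6. An example

The ellipse example of [KM, §8] shows that the order $1/Q$ in Corollary 1 is correct. We recall it, with a direct verification by Grötzsch's method.

Let $r=e^{-Q}$. The function $z+r^2/z$ maps $\mathbb A(r,1)$ conformally onto a slit ellipse of area $\pi(1-r^4)$, and equals $z+r^2\bar z$ on $\mathbb S$. Let $G$ be a $K$-quasiconformal mapping of $\mathbb D$ onto the ellipse with these boundary values. Integration along horizontal chords gives $\int_{\mathbb D}G_x=\pi(1+r^2)$. Therefore
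$$
\pi^2(1+r^2)^2\le\pi\int_{\mathbb D}|DG|^2\le\pi^2K(1-r^4),
$$
and $K\ge\coth Q\ge1/Q$. Composing with a Riemann mapping of the ellipse and letting $Q\to0$, we see that the constant $2$ in Corollary 1 cannot be lowered below $1$.

## 7. Distortion and topology

The application to Riemann surfaces requires only Lemma 2.

**Theorem 3.** *Let $f:\Sigma\to\tilde\Sigma$ be a homeomorphism of finite distortion between Riemann surfaces, and let $\Omega\subset\Sigma$ be a Jordan domain with $|\mu_f|\le k<1$ almost everywhere off $\Omega$. Suppose that an open topological disk $U\subset\Sigma$ contains $\overline\Omega$ and that $\operatorname{mod}(U\setminus\overline\Omega)\ge Q$, where $0<Q<\infty$. Then $f$ is homotopic to a $(1+2/Q)^2K_0$-quasiconformal homeomorphism, with $K_0=(1+k)/(1-k)$.*

**Proof.** Shrink $U$ so that the modulus equals $Q$. By (c) we may regard $U$ and $f(U)$ as plane domains. Lemma 2 then replaces $f$ on a closed disk $B$, where $\overline\Omega\subset B\subset U$. The new homeomorphism $F$ has the stated distortion on each of the open sets $U$ and $\Sigma\setminus B$, which cover $\Sigma$. The mapping $F^{-1}\circ f$ is the identity outside $B$, so it is isotopic to the identity by Alexander's trick. $\square$

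Theorem 9 of [KM] is the bound (1) with $Q$ replaced by $M=\sup_U\operatorname{mod}(U\setminus\overline\Omega)$. Every $Q<M$ is admissible in Theorem 3, and the choice $Q=M/2$ already gives the smaller bound $(1+4/M)^2K_0$.
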